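\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\bP}{\bar\Phi}
\newcommand{\bS}{\bar S}
\newcommand{\bK}{\bar K}
\newcommand{\bG}{\bar G}
\newcommand{\bD}{\bar D}
\newcommand{\bh}{\bar h}
\newcommand{\eps}{\epsilon}
\newcommand{\hf}{\tfrac12}

\title{All-Order Flat Directions for\\ Heterotic String Optical Unification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The gauge couplings of the weakly coupled heterotic string unify about twenty times above the scale at which the MSSM couplings appear to meet. In Giedt's optical unification the lower scale is a virtual image of the higher one, formed by a special set of intermediate scale exotics. A known free fermionic model contains such a set, together with six unwanted pairs of hypercharged singlets and three unwanted pairs of Higgs doublets. The stringent flat directions found by Perkins et al.\ make at most three of the six singlet pairs heavy. Whether any flat direction removes all six was left open.

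We construct non-stringent directions that remove all the unwanted states. They are $D$- and $F$-flat to all orders. Their massless MSSM-charged spectrum is, again to all orders, three generations, one Higgs pair and exactly the optical unification set. The six singlet masses come from terms of orders $3,7,7,7,8,8$. As usual, a term that passes the string selection rules is taken to be non-zero. Raising some moduli by a factor of about two above the Fayet--Iliopoulos scale brings all six masses up to the threshold used in the earlier search. We also show that order eight is necessary: no flat direction at the Fayet--Iliopoulos scale with light triplets and a light Higgs pair obtains six singlet masses from terms of order seven or lower.
\end{abstract}

\section{Review of Optical Unification}

In the weakly coupled heterotic string the gauge couplings unify at $\Lambda_H\sim5\times10^{17}$ GeV \cite{kap}. In the Minimal Supersymmetric Standard Model (MSSM) they meet at $\Lambda_U\sim2.5\times10^{16}$ GeV. Exotic matter at an intermediate scale $\Lambda_I$ can reconcile the two, but it normally turns the MSSM result into a coincidence. Giedt \cite{giedt} showed that an apparent unification below $\Lambda_H$ occurs for every $\Lambda_I$, provided that the hypercharge level is $k_Y=5/3$ and the exotic beta-function coefficients obey
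\begin{equation}
\delta b_2=\tfrac7{12}\,\delta b_3+\tfrac14\,\delta b_Y,\qquad \delta b_3>\delta b_2 .
\label{opt}
\end{equation}
We call such a set of exotics a \emph{lens}.

Cleaver et al.\ \cite{model} found a free fermionic model containing a lens by changing the GSO phases in a construction of Faraggi \cite{far}. The model has further MSSM-charged exotics, which must be removed by the vacuum expectation values (VEVs) that cancel its Fayet--Iliopoulos (FI) term. Perkins et al.\ \cite{first,P} searched by computer among stringent flat directions, those on which the contributions to each $F$-term vanish separately. On directions flat to at least 17th order they reported masses for at most three of the six unwanted singlet pairs. Their directions with five massive pairs lose flatness at a lower order. They suggested that a non-stringent direction would be needed. We know of no later progress on the question.

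Here we construct such directions analytically, and we determine the lowest superpotential order at which all six pairs can become massive. The construction combines three known ideas. The first is that holomorphy and a $U(1)$ charge of definite sign forbid couplings to all orders \cite{lns,cceel}. The second is that a discrete $R$-symmetry reduces $F$-flatness to a few equations \cite{kappl}. The third is the set of worldsheet selection rules \cite{kln,rt,far2}.

Section 2 describes the model. Section 3 gives the requirements on a flat direction and the selection rules. Section 4 contains the construction and the bound on the order, and Section 5 is a summary.

\section{The Optical Unification Model}

The gauge group is the product of the Standard Model group, $SU(5)_H\times SU(3)_H$ and nine further $U(1)$'s. Besides three generations, the MSSM-charged fields are four triplet pairs $D,\bD$, three doublet pairs $X,\bar X$ with $Q_Y=0$, seven singlet pairs $A,\bar A$ with $Q_Y=\pm\hf$, and four Higgs pairs $h,\bh$. The lens consists of all the $D$ and $X$ pairs and one $A$ pair. It has $(\delta b_3,\delta b_2,\delta b_Y)=(4,3,\tfrac83)$, which solves (\ref{opt}).

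We keep the charges $Q_{Z'},Q_6,Q_7$ of \cite{P} and replace the other six by $U_j,V_j$, where
\begin{equation}
\begin{gathered}
Q_A=U_1+U_2+U_3,\qquad Q_1=U_2-U_1,\qquad Q_2=U_1+U_2-2U_3,\\
(V_1,V_2,V_3)=(-Q_4,Q_3,Q_5),\qquad V\equiv V_1+V_2+V_3 .
\end{gathered}
\end{equation}
The charge $Q_A$ is anomalous. We also rename some fields of \cite{P}, so that an index $j=1,2,3$ refers to the three orbifold planes:
\begin{equation}
\begin{aligned}
s_j^+&=(S_3,S_2,S_6), & s_j^-&=(S_4,S_1,S_5), & a_j&=(A_4,A_2,A_3),\\
t_j^-&=(\bS_3,\bS_2,\bS_6), & t_j^+&=(\bS_4,\bS_1,\bS_5), & c_j&=(A_7,A_5,A_6),\\
G_j&=(F_4,F_3,F_2), & G_4&=F_1, & c_0&=A_1 .
\end{aligned}
\end{equation}
The fields $\bar a,\bar c,\bG$ are defined in the same way, and primes are dropped. Three products occur often:
\begin{equation}
p_j=K_j\cdot\bK_4,\qquad q_j=G_4\cdot\bG_j,\qquad T_{ij}=N_i\,p_j\,S_9 .
\end{equation}
Here $K$ denotes the $SU(3)_H$ triplets and $N_j$ the singlet neutrinos. Appendix A lists the charges.

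With coefficients suppressed, the superpotential of the MSSM-neutral fields through fifth order is \cite{P}
\begin{align}
W_3={}&\Phi_1\Big(G_4\bG_4+\sum_{a=7}^9S_a\bS_a\Big)+\Phi_2K_4\bK_4+\Phi_3\sum_j(s_j^+t_j^-+s_j^-t_j^+)\nonumber\\
&+\Phi_{12}\Big(\sum_js_j^+s_j^-+\bP_{23}\bP_{31}\Big)+\bP_{12}\Big(\sum_jt_j^+t_j^-+\Phi_{23}\Phi_{31}\Big)\nonumber\\
&+S_7\bS_8\Phi_{23}+S_8\bS_7\bP_{23},\nonumber\\
W_4={}&N_3q_3S_9+(K_2\bK_2+G_2\bG_2)S_9\bS_7,\label{W}\\
W_5={}&S_8\bS_7\Phi_{31}\sum_js_j^+s_j^-+S_7\bS_8\bP_{31}\sum_jt_j^+t_j^-\nonumber\\
&+N_2q_2S_9\Phi_3+(K_3\bK_3+G_3\bG_3)S_9\bS_8\Phi_2 .\nonumber
\end{align}
The cubic mass terms that we need are
\begin{align}
&\Phi_3(D_1\bD_1+D_2\bD_2)+\Phi_2D_3\bD_3+\bS_9D_2\bD_3+S_8D_3\bD_1,\label{WD}\\
&h_1(S_9\bh_4+\Phi_{31}\bh_3)+\bP_{31}h_3\bh_1+\sum_jN_jL_j\bh_j,\label{Wh}
\end{align}
and $N_2c_2\bar c_0$. The neutrino couplings in (\ref{Wh}) are given in \cite{far2} and depend only on the basis vectors. When an $N_j$ has a VEV, the leptons $L_j$ mix with the $h$'s, and the antiquarks $d_j$ can mix with the $\bD$'s. The mass matrices of \cite{P} omit this mixing. We include it throughout.

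\section{Flat Directions and Selection Rules}

The anomaly generates a positive FI term $\xi$ \cite{dsw}. A supersymmetric vacuum must satisfy
\begin{equation}
\sum_\phi Q_A(\phi)|\phi|^2=-\xi,\qquad F_\phi\equiv\frac{\partial W}{\partial\phi}=0,\qquad W=0,
\end{equation}
and all its other $D$-terms must vanish. We write fields and their VEVs with the same symbol. We set the scale that suppresses non-renormalizable terms to one, and define the FI scale $\eps$ by $\xi=36\eps^2$. When all VEVs are of size $\eps$, a term of order $n$ gives a mass of size $\eps^{n-2}$.

In \cite{P} each additional order costs a factor of about ten, and a state counts as heavy if it gets its mass at order seven or lower. We use the same threshold, $\eps^5$. An optical unification direction must then
\begin{itemize}
\item leave all $D$ and $X$ pairs light,
\item make six $A$ pairs heavy and leave the seventh light, and
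\item make three pairs of $Q_Y=\pm\hf$ doublets heavy and leave one Higgs pair light.
\end{itemize}

The selection rules come from the left-moving supercurrent, which contains $\sum_{i=1}^6\chi^iy^i\omega^i$. In each direction $i$, one of $y^i,\omega^i$ is a real component of one of the complex fermions
\begin{equation}
\zeta_1=(y^3,y^6),\qquad\zeta_2=(y^1,\omega^5),\qquad\zeta_3=(\omega^2,\omega^4).
\end{equation}
The other forms an Ising model with its right-moving partner \cite{far,far2}. Directions $2p-1$ and $2p$ make up plane $p$. An untwisted field of plane $p$ has unit $\chi$ charge in that plane. A twisted field of plane $p$ has half a unit in each of the other two planes.

We say that a field has \emph{type $j$} if $\zeta_j$ is periodic in its sector. Its $\zeta_j$ charge is then $\eta/2$ with $\eta=\pm1$. All other fields have $\eta=0$. Each field also has six Ising labels $k_i$. The label is $1$ for a disorder operator or a right-moving Ising fermion, and $0$ for an order operator or the identity. Labels add modulo 2 in a product.

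A term of order $n$ needs $n-3$ picture-changing insertions of the supercurrent. It must be gauge invariant and must obey the following rules.

\medskip\noindent
\textbf{Rule I} \cite{kln,far2}. Each insertion changes one $\zeta$ charge by $\pm1$ and supplies one Ising fermion. The insertions must cancel the $\zeta$ charges, and their number in direction $i$ must equal $k_i$ modulo 2. In particular,
\begin{equation}
n+\hf\sum\eta\quad\text{is odd}.
\label{par}
\end{equation}

\noindent
\textbf{Rule II} \cite{rt}. Let $\nu_p$ untwisted and $\tau_p$ twisted fields carry $\chi$ charge in plane $p$. That plane receives $P_p=\nu_p+\tau_p/2-1$ insertions, and $P_p>0$ requires $\tau_p\ge4$. (The three vertex operators whose picture is not changed can be chosen among these fields, and the insertions must fit on the rest.) For $n>3$ the twisted fields cannot all belong to one plane.

\medskip\noindent
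\textbf{Rule III}. A term vanishes unless
\begin{equation}
\begin{aligned}
k_3=k_6=0&\quad\text{when it has no field of type 1},\\
k_1=k_5=0&\quad\text{when it has no field of type 2},\\
k_2=k_4=0&\quad\text{when it has no field of type 3}.
\end{aligned}
\end{equation}

To see Rule III, suppose for example that no field has type 2. Then $\omega^5$ is a free Neveu--Schwarz fermion that enters the correlator only through insertions of $\chi^5y^5\omega^5$. By Wick's theorem their number is even, so $k_5=0$ by Rule I. The other five directions work in the same way. The rule is implicit in any full evaluation of a correlator. It is stronger than conservation of the $\zeta_2$ charge, which would allow the vanishing contraction $\langle y^1\omega^5\rangle$. Some of the terms tabulated in \cite{P} pass Rules I and II but fail Rule III.

Appendix B determines the $\eta$'s and the labels that we need. We treat the perturbative superpotential as a power series that converges near the free fermionic point. As in \cite{P}, a term that passes the selection rules is taken to have a non-zero coefficient. Beyond cubic order, this convention is used only for the five terms in (\ref{five}) below. Flatness and masslessness do not depend on it.

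\section{Optical Unification Investigation}

The directions that we construct contain a modulus $\lambda\ge\eps$. Their non-zero VEVs are
\begin{equation}
\begin{aligned}
&S_9,\ N_1,\ G_4,\ \bG_1,\ \Phi_{31},\ \bP_{31},\ s_2^+,\ t_2^-,\ s_3^+,\ t_3^-\ \sim\ \lambda,\\
&\bS_8,\ N_2,\ s_1^+,\ K_2,\ K_3,\ \bK_4\ \sim\ \eps,\\
&\bS_9,\ \bG_4=O(\lambda^3),\qquad \Phi_{23},\ t_2^+=O(\eps^2\lambda).
\end{aligned}
\label{vev}
\end{equation}
Every hidden sector VEV points along the first component of its multiplet.

\medskip\noindent
\textbf{Result 1.} \emph{For every sufficiently small $\lambda$ and every $\eps\le\lambda$ there is a direction of the form (\ref{vev}) that is $D$- and $F$-flat to all orders. Its massless MSSM-charged states are exactly three generations, one Higgs pair and the lens. Three doublet pairs have masses of sizes $\lambda,\lambda,\eps$, and six singlet pairs have masses of sizes}
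\begin{equation}
\eps,\qquad\eps^2\lambda^3,\qquad\eps^2\lambda^3,\qquad\eps^2\lambda^4,\qquad\eps^4\lambda,\qquad\eps^3\lambda^3 .
\label{masses}
\end{equation}

At $\lambda=\eps$, two of these masses have the eighth order size $\eps^6$. For $\lambda\ge\eps^{2/3}$ all six reach $\eps^5$, and the three requirements of Section 3 are met. With $\eps\sim1/10$ this means $\lambda\gtrsim2.2\,\eps$. Sections 4.1--4.3 derive Result 1.

\subsection{$D$-flat Directions}

Table 4.1 gives the squared norms in units of $\eps^2$, with $x=\lambda^2/\eps^2$. When both members of a vector-like pair have VEVs, the entry is the squared norm of the listed field minus that of its partner.

\medskip\noindent Table 4.1: Net Squared Norms of the VEVs.
\begin{center}
\begin{tabular}{|ccccccccccccc|}
\hline
$S_9$&$N_1$&$G_4$&$\bG_1$&$\bP_{31}$&$t_2^-$&$t_3^-$&$\bS_8$&$N_2$&$s_1^+$&$K_2$&$K_3$&$\bK_4$\\
\hline
$x+24$&$x$&$x+2$&$x+2$&11&4&1&18&6&1&2&2&4\\
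\hline
\end{tabular}
\end{center}

In each hidden group the fundamentals and antifundamentals are aligned and have equal total norm. The non-Abelian $D$-terms and the $Q_7$ $D$-term therefore vanish. The parameter $x$ drops out of the Abelian $D$-terms, because $N_1q_1S_9$ is neutral. Table A.1 then gives
\begin{equation}
\sum U_j|\phi|^2=-12\eps^2,\qquad\sum V_j|\phi|^2=\sum Q_{Z'}|\phi|^2=\sum Q_6|\phi|^2=0
\end{equation}
for $j=1,2,3$. So the FI term is cancelled and all other $D$-terms vanish. The small contributions of $\Phi_{23}$ and $t_2^+$ are included at the end of Section 4.2.

\subsection{All-Order $F$-flatness}

Because the hidden VEVs are aligned, all baryons and their first derivatives vanish. The $F$-terms and mass terms are therefore built from singlets and mesons. We grade these by
\begin{align}
w&=-2U_1+2U_2-2U_3+4V_1+2V_2+2V_3-Q_{Z'}-Q_6,\\
r&=1+\hf\eta+U_3+V-\tfrac38Q_6-\tfrac1{40}Q_7\pmod 2 .
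\end{align}
By gauge invariance and (\ref{par}), every term of $W$ has $w=0$ and $r=1$. Table 4.2 lists $(w,r)$ for all MSSM-neutral singlets, and for all mesons with at least one constituent in (\ref{vev}).

\medskip\noindent Table 4.2: The Gradings $(w,r)$ of Singlets and Mesons.
\begin{center}
\small\renewcommand{\arraystretch}{1.2}
\begin{tabular}[t]{|l|ccc|}
\hline
&$j=1$&$j=2$&$j=3$\\
\hline
$s_j^+$&$(2,0)$&$(0,0)$&$(0,0)$\\
$s_j^-$&$(-6,0)$&$(-4,0)$&$(-4,0)$\\
$t_j^+$&$(6,0)$&$(4,0)$&$(4,0)$\\
$t_j^-$&$(-2,0)$&$(0,0)$&$(0,0)$\\
$N_j$&$(0,0)$&$(1,0)$&$(-1,\hf)$\\
$p_j$&$(6,0)$&$(3,0)$&$(5,\hf)$\\
$q_j$&$(0,0)$&$(-1,0)$&$(1,\hf)$\\
$K_2\bK_j$&$(-3,0)$&$(-4,0)$&$(-2,-\hf)$\\
$K_3\bK_j$&$(-1,\hf)$&$(-2,\hf)$&$(0,0)$\\
$G_j\bG_1,\ G_j\bG_4$&$(0,0)$&$(-3,0)$&$(-1,-\hf)$\\
\hline
\end{tabular}\quad
\begin{tabular}[t]{|l|c|}
\hline
$\Phi_1,\Phi_2,\Phi_3$&$(0,1)$\\
$\Phi_{12},\bS_7$&$(4,1)$\\
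$\bP_{12},S_7$&$(-4,1)$\\
$\Phi_{23}$&$(4,0)$\\
$\bP_{23}$&$(-4,0)$\\
$\Phi_{31},\bP_{31}$&$(0,0)$\\
$S_8,\bS_8,S_9,\bS_9$&$(0,0)$\\
$K_4\bK_4,\ G_4\bG_4$&$(0,0)$\\
\hline
\end{tabular}
\end{center}

Every singlet or meson with a VEV has $w\ge0$. All of them have $r=0$ except $p_3$, which has $(w,r)=(5,\hf)$. Let $\mathcal O$ be an operator with $w(\mathcal O)>-10$, so that at most one $p_3$ can multiply it in $W$. Then $W$ can contain $\mathcal O$ times a monomial in the VEVs only if
\begin{equation}
\big[\,r(\mathcal O)=1\ \text{and}\ w(\mathcal O)\le0\,\big]\qquad\text{or}\qquad\big[\,r(\mathcal O)=\hf\ \text{and}\ w(\mathcal O)\le-5\,\big].
\label{test}
\end{equation}
This holds at every order, and every operator considered below has $w\ge-8$.

Taking $\mathcal O=1$ shows that $W=0$. No meson of Table 4.2 passes (\ref{test}), so all hidden sector $F$-terms vanish. The only singlets that pass are
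\begin{equation}
\Phi_1,\qquad\Phi_2,\qquad\Phi_3,\qquad S_7,\qquad\bP_{12}.
\end{equation}

The $F$-terms of the $\Phi_i$ are gauge invariant, so they contain only VEVs with $w=0$. The charges of $S_9,\bS_8,N_1,\Phi_{31},s_2^+,s_3^+$ are linearly independent. Hence the invariants built from these VEVs are generated by
\begin{equation}
\begin{gathered}
I_2=s_2^+t_2^-,\qquad I_3=s_3^+t_3^-,\qquad I_\Phi=\Phi_{31}\bP_{31},\\
I_S=S_9\bS_9,\qquad I_G=G_4\cdot\bG_4,\qquad I_N=N_1q_1S_9 .
\end{gathered}
\label{inv}
\end{equation}
None of these contains a field of type 2, and all have $k_5=0$ (Appendix B). Since $k_5(\Phi_2)=1$, Rule III gives $F_{\Phi_2}=0$ identically.

We solve $F_{\Phi_1}=F_{\Phi_3}=0$ together with one further condition: the vanishing of the full $D_2\bD_3$ mass $\mu$. The product $S_9\mu$ is also a series in the invariants. By (\ref{W}) and (\ref{WD}), up to non-zero constants,
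\begin{equation}
F_{\Phi_1}=I_S+I_G+\dots,\qquad F_{\Phi_3}=I_2+I_3+\dots,\qquad S_9\mu=I_S+\dots,
\label{three}
\end{equation}
where the omitted terms have degree at least four in the fields. The Jacobian with respect to $(I_S,I_G,I_3)$ is invertible at the origin. The implicit function theorem therefore solves the three equations exactly, for any small $I_2,I_\Phi,I_N$ and any values of the higher order coefficients. We choose $I_2,I_\Phi\sim\lambda^2$. Then $I_3\sim\lambda^2$ and $I_S,I_G=O(\lambda^4)$. For each vector-like pair, the product of the two VEVs and the entry in Table 4.1 determine both norms. They have the sizes stated in (\ref{vev}).

The two remaining $F$-terms have $w=4$, so they are at most linear in $\Phi_{23}$ and $t_2^+$. Consider the charge
\begin{equation}
Q'=Q_A-\hf Q_{Z'}+\hf Q_6 .
\end{equation}
It vanishes on every singlet and meson with a VEV, except that $Q'(\bS_8)=-2$. Since $Q'(S_7)=2$, every monomial of $F_{S_7}$ contains one $\bS_8$. A monomial in either $F$-term that contains neither $\Phi_{23}$ nor $t_2^+$ has degree at least four, by (\ref{W}). To reach $w=4$ it needs at least two fields of size $\eps$ other than $\bS_8$. Thus
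\begin{equation}
\begin{aligned}
F_{S_7}/\bS_8&=\big(1+O(\lambda^2)\big)\,\Phi_{23}+O(\lambda^2)\,t_2^++O(\eps^2\lambda),\\
F_{\bP_{12}}/t_2^-&=O(1)\,\Phi_{23}+\big(1+O(\lambda^2)\big)\,t_2^++O(\eps^2\lambda).
\end{aligned}
\end{equation}
This linear system is invertible, and its solution has $\Phi_{23},t_2^+=O(\eps^2\lambda)$. These two VEVs have $w>0$, so they do not enter (\ref{three}).

Finally, $t_2^+$ has the gauge charges of $T_{22}$, and $\Phi_{23}$ has those of $T_{22}t_2^-\bP_{31}$. Their contributions to the $D$-terms are cancelled by subtracting $|t_2^+|^2$ and $|\Phi_{23}|^2$ from the corresponding entries of Table 4.1. In the units of that table, these shifts and their derivatives with respect to the entries are $O(\eps^2\lambda^2)$. The equation for the shifted entries is therefore a contraction and has an exact solution. This completes the proof of flatness.

As in \cite{P}, we have used canonical $D$-terms. The $F$-term equations and the ranks of the mass matrices are invariant under complexified gauge transformations, which absorb small corrections to the K\"ahler potential \cite{lt}.

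\subsection{Flat Direction Phenomenology}

We now apply (\ref{test}) to the mass operators, using Table 4.3.

\medskip\noindent Table 4.3: The Gradings $(w,r)$ of MSSM-Charged Fields. Only $w$ is needed for $d,X,\bar X$.
\begin{center}
\small\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|ccc|l|}
\hline
&$j=1$&$j=2$&$j=3$&other\\
\hline
$D_j$&$(\frac13,1)$&$(\frac13,1)$&$(\frac13,0)$&$D_4\bD_4:\ (0,0)$\\
$\bD_j$&$(-\frac13,1)$&$(-\frac13,1)$&$(-\frac13,0)$&\\
$d_j$&$\frac53$&$\frac83$&$\frac23$&\\
$X_j$&$\frac32$&$\frac92$&$\frac52$&\\
$\bar X_j$&$\frac52$&$\frac32$&$\frac72$&\\
\hline
$h_j$&$(-\frac52,1)$&$(\frac32,1)$&$(-\frac52,0)$&$h_4:\ (-\frac52,0)$\\
$\bh_j$&$(\frac52,1)$&$(-\frac32,1)$&$(\frac52,0)$&$\bh_4:\ (\frac52,0)$\\
$L_j$&$(-\frac52,0)$&$(\hf,0)$&$(-\frac32,\hf)$&\\
\hline
$a_j$&$(-1,-\hf)$&$(-4,\hf)$&$(-2,0)$&\\
$\bar a_j$&$(-3,\hf)$&$(-2,-\hf)$&$(-4,0)$&\\
$c_j$&$(0,\hf)$&$(-3,-\hf)$&$(-1,0)$&$c_0:\ (-2,\hf)$\\
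$\bar c_j$&$(-4,-\hf)$&$(-3,\hf)$&$(-5,0)$&$\bar c_0:\ (2,-\hf)$\\
\hline
\end{tabular}
\end{center}

\subsubsection{Exotic Triplets and Doublets}

All six fields $X_j,\bar X_j$ have $w>0$, so they are massless to all orders. The products $D_id_j$ also have $w>0$, so the exotic triplets do not pair with quarks. The only triplet operators that pass (\ref{test}) are $D_3\bD_1$, $D_3\bD_2$, $D_1\bD_3$ and $D_2\bD_3$.

A mass for $D_3\bD_1$ needs a monomial with $Q'=+2$, and there is none. Masses for $D_3\bD_2$ and $D_1\bD_3$ must be $S_9$ and $\bS_8$, respectively, times the invariants (\ref{inv}). These terms contain no field of type 2 and have $k_5=1$ (Appendix B), so they vanish by Rule III. The $D_2\bD_3$ mass was set to zero in (\ref{three}). All four triplet pairs are therefore massless to all orders.

\subsubsection{Higgs Doublets}

The mass matrix has seven rows, $h_{1,\dots,4}$ and $L_{1,2,3}$, and four columns. By (\ref{test}), the columns $\bh_3$ and $\bh_4$ couple only to $h_1$, and $h_1$ couples only to them. One combination of $\bh_3$ and $\bh_4$ is thus massless to all orders. The other gets a mass of size $\lambda$ from (\ref{Wh}).

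For the columns $\bh_1,\bh_2$, take the rows $h_3,L_2$. The $L_2\bh_1$ entry vanishes by (\ref{test}), and the diagonal entries are $\bP_{31}\sim\lambda$ and $N_2\sim\eps$. So the full matrix has rank three, with the masses stated in Result 1. The third heavy pair is $L_2,\bh_2$. The same mixing is present on any direction with $N_2\ne0$, including those of \cite{P}.

One doublet with $Q_Y=\hf$ and four with $Q_Y=-\hf$ remain massless, as in the MSSM. The massless $\bh$ has an unsuppressed $\bh_3$ component, so the cubic term $Q_3u_3\bh_3$ supplies a top Yukawa coupling.

\subsubsection{Exotic Singlets}

The operators $ac$ and $\bar a\bar c$ carry $Q_7=\pm15$. Their masses need a hidden baryon or antibaryon, so they vanish. The mass matrix therefore splits into an $a\bar a$ block and a $c\bar c$ block. The operators that pass (\ref{test}) are
\begin{equation}
\begin{aligned}
\text{without }p_3:&\quad a_1\bar a_2,\ \ a_2\bar a_1,\ \ c_0\bar c_2,\ \ c_1\bar c_2,\ \ c_2\bar c_0,\ \ c_2\bar c_1;\\
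\text{with one }p_3:&\quad a_2\bar a_3,\ \ a_3\bar a_1,\ \ c_0\bar c_3,\ \ c_1\bar c_3 .
\end{aligned}
\end{equation}
The field $c_3=A_6$ does not appear, so one pair is massless to all orders.

The other six pairs get their masses from $N_2c_2\bar c_0$ and from five non-renormalizable terms. In both notations these are
\begin{equation}
\begin{aligned}
a_1\bar a_2\,T_{12}s_3^+&=A_4\bar A_2\,(K_2\cdot\bK_4)N_1S_9S_6,\\
a_2\bar a_3\,T_{23}s_1^+&=A_2\bar A_3\,(K_3\cdot\bK_4)N_2S_9S_3,\\
c_1\bar c_3\,T_{13}s_2^+&=A_7\bar A_6\,(K_3\cdot\bK_4)N_1S_9S_2,\\
a_3\bar a_1\,T_{13}s_2^+\Phi_{31}&=A_3\bar A_4\,(K_3\cdot\bK_4)N_1S_9S_2\Phi_{31},\\
c_0\bar c_2\,p_2S_9s_1^+s_3^+t_2^-&=A_1\bar A_5\,(K_2\cdot\bK_4)S_9S_3S_6\bS_2 .
\end{aligned}
\label{five}
\end{equation}
The first three have order seven and appear in Table C.3b of \cite{P}. The last two have order eight. Appendix B checks that all five pass Rules I--III.

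We must still exclude cancellations within an entry. The charge $w'=Q_{Z'}+\frac14Q_6-2V_1$ vanishes on every VEV with $w=0$. The remaining VEVs have the following values of $(w,w')$:
\[
N_2:(1,1),\qquad s_1^+:(2,-2),\qquad p_2:(3,-1),\qquad p_3:(5,-1),\qquad t_2^+,\Phi_{23}:(4,0).
\]
Matching $w$, $w'$ and the number of $p_3$'s leaves at most two choices for these factors in each entry of Table 4.4. Gauge invariance then fixes the monomial up to the invariants (\ref{inv}).

\medskip\noindent Table 4.4: All Contributions to the Leading Entries, up to Factors of Invariants.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|ll|ll|}
\hline
operator&first monomial&size&second monomial&size\\
\hline
$c_2\bar c_0$&$N_2$&$\eps$&&\\
$a_1\bar a_2,\ c_1\bar c_2$&$T_{12}s_3^+$&$\eps^2\lambda^3$&$N_2s_1^+q_1S_9s_3^+$&$\eps^2\lambda^4$\\
$c_1\bar c_3$&$T_{13}s_2^+$&$\eps^2\lambda^3$&&\\
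$a_3\bar a_1$&$T_{13}s_2^+\Phi_{31}$&$\eps^2\lambda^4$&&\\
$a_2\bar a_3$&$T_{23}s_1^+$&$\eps^4\lambda$&$T_{12}T_{13}$&$\eps^4\lambda^4$\\
$c_0\bar c_2$&$p_2S_9s_1^+s_3^+t_2^-$&$\eps^3\lambda^3$&$N_2(s_1^+q_1S_9)^2s_3^+t_2^-$&$\eps^3\lambda^8$\\
$c_0\bar c_3$&$p_3S_9s_1^+$&$0$&&\\
\hline
\end{tabular}
\end{center}

The last entry vanishes by Rule III, since it has no field of type 2 and $k_5(\bK_4S_9)=1$. In every other row the first monomial dominates.

The entries $a_2\bar a_1$ and $c_2\bar c_1$, written $*$ below, need monomials with $w=7$ and no $p_3$. Each power of $\eps$ supplies at most two units of $w$, so at least four powers are needed. These monomials also have degree at least five (Appendix C). Hence $*=O(\eps^4\lambda)$. To leading order in each entry,
\begin{equation}
\begin{aligned}
M_{a_i\bar a_j}&=\begin{pmatrix}0&T_{12}s_3^+&0\\ {*}&0&T_{23}s_1^+\\ T_{13}s_2^+\Phi_{31}&0&0\end{pmatrix},\\[4pt]
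M_{c_i\bar c_j}&=\begin{pmatrix}0&0&p_2S_9s_1^+s_3^+t_2^-&0\\ 0&0&T_{12}s_3^+&T_{13}s_2^+\\ N_2&{*}&0&0\\ 0&0&0&0\end{pmatrix}.
\end{aligned}
\end{equation}
The indices of the second matrix run from 0 to 3, and all the zeros are exact. Each matrix has rank three. Its non-zero part consists of an isolated row and a triangular $2\times2$ block. In each block the off-diagonal entry is at most of the order of one of the diagonal entries. The singular values therefore have the sizes (\ref{masses}). This completes the derivation of Result 1.

\subsection{General Flat Directions at Seventh Order}

The search in \cite{P} used mass terms through seventh order. We now show that no such search can remove all six pairs, whether or not it is restricted to stringent directions.

\medskip\noindent
\textbf{Result 2.} \emph{Let $\eps\to0$ along a family of $D$-flat configurations of the MSSM-neutral fields, with all VEVs $O(\eps)$ and all $F$-terms $O(\eps^5)$. Suppose that all exotic triplet masses are $O(\eps^4)$ and that one Higgs pair has mass $o(\eps)$. Then at least two singlet pairs have masses $o(\eps^5)$.}

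\medskip
We first bound some of the VEVs. The charge $Q_A+\frac16Q_{Z'}-\frac13Q_6$ equals $-2$ on $S_9$ and is non-negative on every other MSSM-neutral field. So $2|S_9|^2\ge\xi$, and $S_9\sim\eps$. (That $S_9$ must be non-zero was observed in \cite{P}.)

Each entry of the triplet mass matrix is $O(\eps^4)$ by hypothesis. By Table C.1a of \cite{P}, corrections to the $\Phi_2$ and $\Phi_3$ entries of (\ref{WD}) begin at sixth order, and corrections to the $S_8$ entry begin at fifth order. Combining this with $F_{\bS_9}$ and $F_{N_3}$ from (\ref{W}) gives
\begin{equation}
\Phi_1,\ \Phi_2,\ \Phi_3,\ q_3=O(\eps^4),\qquad S_8=O(\eps^3).
\label{small1}
\end{equation}
Write $s$ and $t$ for any of the $s_j^\pm$ and $t_j^\pm$. The $F$-terms of $S_7$, $S_8$ and the $s$ fields then give
\begin{equation}
\bS_8\Phi_{23},\ \bS_7\bP_{23}=O(\eps^4),\qquad s\,\Phi_{12}=O(\eps^5).
\label{small2}
\end{equation}
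The $F$-terms of the $t$ fields give $t\,\bP_{12}=O(\eps^4)$. Multiplying $F_{\Phi_{23}}$ by $t$ gives the first estimate below. Substituting it back into the $F$-terms of the $t$ fields gives the second:
\begin{equation}
t\,S_7\bS_8=O(\eps^5),\qquad t\,\bP_{12}=O(\eps^5).
\label{small3}
\end{equation}

Take the rows of the $7\times7$ singlet mass matrix to be the fields with $Q_Y=\hf$, namely $c_0$, $c_j$ and $\bar a_j$. Appendix C enumerates all terms through seventh order in the rows $c_0$ and $\bar a_j$. Given (\ref{small1})--(\ref{small3}), it shows the following.
\begin{itemize}
\item The whole row $c_0$ is $O(\eps^6)$.
\item The rows $\bar a_j$ are $O(\eps^6)$ outside the columns $a_i$.
\item Up to $O(\eps^6)$, and with coefficients that need not be non-zero,
\end{itemize}
\begin{equation}
M_{a_i\bar a_j}=\begin{pmatrix}T_{33}s_2^+&T_{12}s_3^+&0\\ T_{21}s_3^++T_{12}t_3^+&T_{33}s_1^+&T_{23}s_1^+\\ T_{31}s_2^+&0&0\end{pmatrix}.
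\label{M7}
\end{equation}

Suppose that along some subsequence six singular values are bounded below by a constant times $\eps^5$. Pass to a further subsequence on which every $\phi/\eps$ converges. The limit of (\ref{M7}) divided by $\eps^5$ must be invertible. Otherwise $c_0$ and one combination of the $\bar a_j$ would span a two-dimensional space on which the mass matrix is $o(\eps^5)$. The determinant of (\ref{M7}) is proportional to $T_{12}T_{23}T_{31}$, and hence to $N_1N_2N_3$. So $N_j\sim\eps$ for all three $j$.

Now take the minor of the doublet mass matrix with rows $h_1,L_1,L_2,L_3$. At cubic order, gauge invariance lets $L_j$ couple only to $\bh_j$. By (\ref{Wh}) the minor is proportional to
\begin{equation}
S_9N_1N_2N_3+O(\eps^5)\ \sim\ \eps^4 .
\end{equation}
All four $\bh$ therefore have masses of size $\eps$. This contradicts the hypothesis and proves Result 2.

\section{Summary}

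The model of \cite{model} has flat directions with the spectrum that optical unification requires. All six unwanted singlet pairs and three doublet pairs become massive. The lens and one Higgs pair remain massless to all orders. The directions are non-stringent, as Perkins et al.\ anticipated. Only four $F$-terms and one triplet mass need cancellations, and the cubic couplings alone guarantee that these can be achieved. Two of the six singlet masses first arise at eighth order, and Result 2 shows that seventh order cannot suffice. A modest increase of the modulus $\lambda$ lifts all six masses to the threshold used in \cite{P}.

We have not evaluated the worldsheet integrals for the five terms (\ref{five}), so the masses (\ref{masses}) are parametric estimates. We have also not explained what fixes the moduli or what gives the lens its mass at $\Lambda_I$. Hidden sector condensation was proposed for the latter in \cite{model}, and our directions leave a hidden $SU(4)\times SU(2)$ unbroken. Finally, the VEVs of $N_1$ and $N_2$ break the usual matter parity, so baryon and lepton number violation need a separate study.

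\appendix

\section{Fields and Their Charges}

In Table A.1, $e_j$ is the $j$th unit vector and $e=(1,1,1)$. A dagger marks a field whose barred partner has opposite gauge charges and the same type. The partner of $s_j^\pm$ is $t_j^\mp$. The symbol $0$ in the last column means untwisted. The $K$'s are triplets of $SU(3)_H$ and the $G$'s are quintets of $SU(5)_H$.

\medskip\noindent Table A.1: Gauge Charges and Sector Types.
\begin{center}
\small\renewcommand{\arraystretch}{1.15}
\begin{tabular}{|l|cc|ccc|c|}
\hline
field&$(U_1,U_2,U_3)$&$(V_1,V_2,V_3)$&$Q_{Z'}$&$Q_6$&$Q_7$&type\\
\hline
$N_j$&$e_j/2$&$e_j/2$&$1$&0&0&$j$\\
$L_j$&$e_j/2$&$-e_j/2$&$-1/2$&0&0&$j$\\
$d_j$&$e_j/2$&$e_j/2$&$-2/3$&0&0&$j$\\
$h_j\ \dagger$&$e_j$&0&$1/2$&0&0&0\\
$h_4\ \dagger$&$(1,-1,-1)/4$&0&0&2&0&$1'$\\
\hline
$\Phi_j$&0&0&0&0&0&0\\
$\Phi_{12}\ \dagger$&$(-1,1,0)$&0&0&0&0&0\\
$\Phi_{23}\ \dagger$&$(0,1,-1)$&0&0&0&0&0\\
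$\Phi_{31}\ \dagger$&$(-1,0,1)$&0&0&0&0&0\\
$s_j^\pm\ \dagger$&$(1,-1,0)/2$&$\pm e_j$&0&0&0&$3'$\\
$S_7\ \dagger$&$(1,-1,3)/4$&0&$-1/2$&2&0&$1'$\\
$S_8\ \dagger$&$(1,3,-1)/4$&0&$-1/2$&2&0&$1'$\\
$S_9\ \dagger$&$(-3,-1,-1)/4$&0&$-1/2$&2&0&$1'$\\
\hline
$K_j,\bK_j$&$(e-e_j)/2$&$\pm e_j/2$&0&$\mp1$&$\mp5$&$j$\\
$K_4\ \dagger$&$(1,-1,1)/4$&0&$1/2$&1&$-5$&$2'$\\
$G_j,\bG_j$&$(e-e_j)/2$&$\pm e_j/2$&0&$\pm1$&$\mp3$&$j$\\
$G_4\ \dagger$&$(1,-1,-1)/4$&0&$-1/2$&$-1$&$-3$&$1'$\\
\hline
$D_1,D_2\ \dagger$&$\pm(1,1,0)/2$&0&$-1/3$&0&0&$3'$\\
$D_3\ \dagger$&$(1,-1,1)/4$&0&$1/6$&$-2$&0&$2'$\\
$D_4\ \dagger$&0&$(-1,1,1)/2$&$1/6$&$1/2$&$-15/2$&0\\
$X_j,\bar X_j$&$\pm e_j/2$&$(e-e_j)/2$&0&$\mp1/2$&$\pm15/2$&$j$\\
$a_j,\bar a_j$&$\mp e_j/2$&$-(e-e_j)/2$&$\pm1/2$&$\mp1/2$&$\pm15/2$&$j$\\
$c_j,\bar c_j$&$\mp e_j/2$&$-(e-e_j)/2$&$\mp1/2$&$\mp1/2$&$\pm15/2$&$j$\\
$c_0\ \dagger$&0&$(-1,1,-1)/2$&$1/2$&$-1/2$&$15/2$&0\\
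\hline
\end{tabular}
\end{center}

These are the charges of Appendix A of \cite{P}, with some misprints corrected. Each correction is forced by gauge invariance of the superpotential printed there.
\begin{itemize}
\item The sign of $Q_{Z'}$ for $S_{7,8,9}$ and the naming of the $\Phi_{kl}$ are fixed by (\ref{W}).
\item The sign of $Q_4$ for $K_1,\bK_1$ is fixed by the sixth order terms $T_{11}s_1^-\Phi_2$ and $K_1\bK_1S_9\bS_7s_j^+s_j^-$.
\item The signs of $Q_6(\bK_4)$ and $Q_{Z'}(\bD_3)$ are fixed by $\Phi_2K_4\bK_4$ and $\Phi_2D_3\bD_3$.
\item The first three charge columns of Table A.4 of \cite{P} are read as $Q_A,Q_Y,Q_{Z'}$, in agreement with \cite{model}.
\end{itemize}
The mass matrices of \cite{P} interchange the labels $D_3$ and $D_4$. We follow its charge table, in which $D_4$ has $Q_Y=\frac16$.

In the basis of \cite{far}, the fields of type $j$ come from the sectors $b_j$, $b_j+2\gamma$ and $\mathbf 1+b_j+\alpha+2\gamma$. Types $1',2',3'$ come from $b_2+b_3+\beta\pm\gamma$, $b_1+b_3+\alpha\pm\gamma$ and $b_1+b_2+\alpha+\beta$. (We suppress shifts by $S$ and by $\mathbf 1+b_1+b_2+b_3$.) Fields of types $p$ and $p'$ are twisted fields of plane $p$. No $\zeta_j$ is periodic in a primed sector, so type $j'$ does not count as type $j$ in Rule III. The Ising spin fields lie in the directions
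\begin{equation}
\begin{aligned}
1&:\{4,5\},&2&:\{2,6\},&3&:\{1,3\},\\
1'&:\{3,4,5,6\},\quad&2'&:\{1,2,5,6\},\quad&3'&:\{1,2,3,4\}.
\end{aligned}
\label{dirs}
\end{equation}
The labels of a twisted field vanish in all other directions.

The fields $\Phi_1,\Phi_2,\Phi_3$ contain the right-movers $\bar\omega^3\bar\omega^6$, $\bar\omega^1\bar y^5$ and $\bar y^2\bar y^4$ \cite{far}. Their labels are therefore $1$ in the directions $\{3,6\}$, $\{1,5\}$ and $\{2,4\}$. All other untwisted fields have zero labels. The field $\Phi_p$ belongs to plane $p$, and $\Phi_{kl}$ belongs to the plane other than $k$ and $l$. The fields $c_0$ and $D_4$ come from $\mathbf 1+\alpha+2\gamma$, which has no internal left-moving spin fields. Rule II, applied to the term $c_0\bar c_0N_3q_3S_9$ of \cite{P}, places $c_0$ and $\bar c_0$ in plane 2.

\section{Worldsheet Charges of Superpotential Terms}

We fix the worldsheet charges using the GSO projections and some terms tabulated in \cite{P}. We assume only that these terms pass Rules I and II.\footnote{Two entries of Table C.1a of \cite{P}, $S_8\bS_9$ and $K_4\bK_4\sum S_i\bS_i$, violate (\ref{par}) as printed. Both vanish on the directions (\ref{vev}), and neither is used here.}

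\paragraph{The exotic singlets.}
The left-moving fermions that are periodic in $\beta$, $\gamma$ and $\alpha+\beta+\gamma$ are $\{\zeta_3,y^2,y^4\}$, $\{\zeta_2,\omega^1,y^5\}$ and $\{\zeta_1,\omega^3,\omega^6\}$, respectively \cite{far}. In a sector of type $j$, exactly one member of each set is periodic. Each of these three projections thus ties one of $\eta,k_i$ to the gauge charges.

The states $a_j,c_j,\bar a_j,\bar c_j$ share a sector. Passing from $c_j$ to $a_j$ reverses the weights of $\bar\psi^4$ and $\bar\psi^5$. These have boundary condition $\hf$ in $\gamma$ and $0$ in $\alpha$ and $\beta$. So the second and third projection phases change sign, and the first does not.

Passing from $c_j$ to $\bar a_j$ reverses the weights of $\bar\eta^j,\bar\phi^1,\bar\phi^8$. This changes the sign of the $\beta$ phase. Its effect on the other two phases is the same for both and is independent of $j$. That effect is trivial, because the tabulated term $a_1\bar a_1s_2^+t_3^+\Phi_2$ and (\ref{par}) give $\eta(\bar a_1)=-\eta(a_1)=\eta(c_1)$. The quantities that flip are therefore
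\begin{equation}
\begin{array}{l|ccc}
&j=1&j=2&j=3\\
\hline
c_j\leftrightarrow a_j,\ \ \bar c_j\leftrightarrow\bar a_j&\eta,k_5&\eta,k_6&k_1,k_3\\
c_j\leftrightarrow\bar a_j,\ \ \bar c_j\leftrightarrow a_j&k_4&k_2&\eta
\end{array}
\label{flip}
\end{equation}

\paragraph{The signs $\eta$.}
Choose $\eta(N_j)=1$. Apply (\ref{par}) to the terms of Section 2 and to the tabulated terms
\[
\begin{gathered}
T_{11}s_1^-\Phi_2,\qquad T_{22}s_2^-\Phi_1,\qquad(K_1\bK_1+G_1\bG_1)S_9\bS_7s_j^+s_j^-,\qquad D_1\bD_1I_N\Phi_3,\\
a_1\bar a_1T_{33}s_2^+,\qquad c_1\bar c_0N_1s_2^+t_1^-\Phi_2,\qquad c_1\bar c_3T_{13}s_2^+ .
\end{gathered}
\]
Together with (\ref{flip}), this gives
\begin{equation}
\begin{array}{c|cccccccc}
&N_j&L_j&K_j&\bK_j&G_j&\bG_j&a_j&c_j\\
\hline
j=1&+&-&+&+&-&-&-&+\\
j=2&+&-&+&+&-&-&+&-\\
j=3&+&-&-&+&-&+&+&+
\end{array}
\end{equation}
with $\eta(\bar a_j)=-\eta(a_j)$ and $\eta(\bar c_j)=-\eta(c_j)$. As a check, these signs allow $a_2\bar a_3T_{23}s_1^+$, $a_3\bar a_1T_{31}s_2^+$ and $c_3\bar c_2T_{32}s_1^+$, and they forbid the same terms with $a$ and $c$ exchanged. This is the pattern found in Table C.3b of \cite{P}.

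\paragraph{The Ising labels.}
Rule I gives $k_{2p-1}+k_{2p}\equiv P_p$, and both labels vanish if $P_p=0$. If a term has no field of type $j$, conservation of the $\zeta_j$ charge equates the two labels associated with $\zeta_j$. These conditions determine all six labels of the following tabulated terms:
\begin{equation}
\begin{array}{l|c|c}
\text{term}&(P_1,P_2,P_3)&k_1\dots k_6\\
\hline
\text{any cubic term}&(0,0,0)&000000\\
N_2q_2S_9\Phi_3&(0,0,2)&000000\\
D_1\bD_1I_N\Phi_3&(0,2,2)&000000\\
c_1\bar c_1s_2^+t_3^+\Phi_2&(0,2,0)&000000\\
c_2\bar c_2s_1^+t_3^+\Phi_1&(2,0,0)&000000\\
T_{11}s_1^-\Phi_2&(0,2,1)&000001\\
T_{22}s_2^-\Phi_1&(2,0,1)&000010\\
c_1\bar c_0N_1s_2^+t_1^-\Phi_2&(0,3,0)&001000
\end{array}
\label{cal}
\end{equation}
The cubic terms show that $s_j^+$ and $s_j^-$ have equal labels, and that $t_j^\pm$ has the labels of $s_j^\pm\Phi_3$. They also give $k_5=0$ for the first five invariants in (\ref{inv}). The third row of (\ref{cal}) gives $k_5(I_N)=0$. Using (\ref{dirs}), we also read off
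\begin{equation}
\begin{gathered}
k_5(\bK_4S_9)=k_6(\bK_4S_9)=k_5(c_1N_1)=k_2(s_2^\pm s_3^\pm)=1,\\
k_2(c_2N_2)=k_6(c_2N_2)=k_2(N_2p_2s_2^-)=0 .
\end{gathered}
\label{lab}
\end{equation}

\paragraph{Terms that vanish.}
Consider the identity
\[
(D_3\bD_2S_9)\,(D_2\bD_3\bS_9)\,\Phi_1\Phi_2\Phi_3=(D_3\bD_3\Phi_2)(D_2\bD_2\Phi_3)(S_9\bS_9\Phi_1).
\]
Every bracket after the first is a cubic term of $W$. So $D_3\bD_2S_9$ has the labels of $\Phi_1\Phi_2\Phi_3$, and in particular $k_5=1$. The same argument with $D_1$ and $S_8$ applies to $D_1\bD_3\bS_8$. Likewise,
\[
(c_0\bar c_2q_2S_9s_1^+t_3^+)\,(c_2\bar c_0N_2)\,\Phi_1\Phi_3=(c_0\bar c_0)(c_2\bar c_2s_1^+t_3^+\Phi_1)(N_2q_2S_9\Phi_3).
\]
So $c_0\bar c_2q_2S_9s_1^+t_3^+$ has the labels of $\Phi_1\Phi_3$, namely $011101$. It has no field of type 1 or 3, and it violates both corresponding lines of Rule III. The same holds with $s_3^+t_1^+$ in place of $s_1^+t_3^+$. The $A_1\bar A_5$ entry of Table C.3b of \cite{P} therefore vanishes.

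\paragraph{The five mass terms.}
The first three terms of (\ref{five}) are tabulated, so only Rule III remains to be checked. They lack fields of type 3, 1 and 2, respectively. By (\ref{flip}) and (\ref{lab}),
\[
\begin{aligned}
k_2(a_1\bar a_2T_{12}s_3^+)&=k_2(\bar a_2c_2)+k_2(c_2N_2)+k_2(N_2p_2s_2^-)+k_2(s_2^-s_3^+)=1+0+0+1\equiv0,\\
k_6(a_2\bar a_3T_{23}s_1^+)&=k_6(a_2c_2)+k_6(c_2N_2)+k_6(\bK_4S_9)=1+0+1\equiv0,\\
k_5(c_1\bar c_3T_{13}s_2^+)&=k_5(c_1N_1)+k_5(\bK_4S_9)=1+1\equiv0 .
\end{aligned}
\]
In each case the second label in Rule III equals the first, by Rule I.

The third term has $P=(1,2,1)$ and $\zeta$ charges $(1,0,-1)$. Its labels are therefore $010001$. The fourth term is obtained from it by replacing $c_1\bar c_3$ with $\bar a_1a_3\Phi_{31}$. By (\ref{flip}), the fourth term has labels $010101$ and $\zeta$ charges $(1,0,0)$. It has $\tau=(4,6,4)$ and $P=(1,3,1)$. The insertion numbers $(0,1,2,1,0,1)$ in the six directions satisfy all three rules.

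For the fifth term, $s_3^+t_2^-$ has the same labels as $t_3^+s_2^-$, and
\[
(c_0\bar c_2p_2S_9s_1^+t_3^+s_2^-)\,(c_2\bar c_0N_2)\,\Phi_1^2=(c_0\bar c_0)(c_2\bar c_2s_1^+t_3^+\Phi_1)(T_{22}s_2^-\Phi_1).
\]
Its labels are thus $000010$. It has $\zeta$ charges $(0,1,0)$, $\tau=(6,4,4)$ and $P=(2,2,1)$. The insertion numbers $(2,0,2,0,1,0)$ satisfy all three rules.

\section{Singlet Mass Terms through Seventh Order}

We enumerate the monomials of degree at most five that can multiply a mass operator in the rows $c_0$ and $\bar a_j$. A monomial is \emph{negligible} if (\ref{small1})--(\ref{small3}) make it $O(\eps^6)$. There are no $SU(5)_H$ baryons, because there are only four flavors.

\paragraph{Balanced monomials.}
Put $\ell=Q_{Z'}+\frac14Q_6$. Apart from the conjugates of $S_{7,8,9}$, the singlets and mesons with non-zero $(\ell,Q_6,Q_A)$ are
\[
\begin{gathered}
N_j:(1,0,\hf),\qquad p_j,q_j:(-1,-2,\tfrac34),\qquad K_4\bK_j,\,G_j\bG_4:(1,2,\tfrac54),\\
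K_i\bK_j,\,G_i\bG_j:(0,0,2),\qquad S_{7,8}:(0,2,\tfrac34),\qquad S_9:(0,2,-\tfrac54),
\end{gathered}
\]
where $i,j\le3$. Call a monomial \emph{balanced} if $\ell=Q_6=Q_7=Q_A=0$. A balanced monomial of degree at most five is of one of two kinds.

\begin{enumerate}
\item[(i)] It contains a field of type 1, 2 or 3. It is then $T_{ij}$, $N_iq_jS_9$, $K_i\bK_jS_9\bS_{7,8}$ or $G_i\bG_jS_9\bS_{7,8}$, times at most one field $\Phi$, $s$ or $t$. The factor $T_{ij}$ has $V=1$, and the others have $V=0$.
\item[(ii)] It is a product of fields $\Phi,s,t$, vector-like pairs, $S_7\bS_8$ and $S_8\bS_7$.
\end{enumerate}

Suppose that a monomial of kind (ii) has $U=0$ and odd degree. Suppose also that it contains at least two of the fields $s,t$, or at least four twisted fields. We claim that it is negligible. It has an odd number of untwisted fields, and the claim is immediate if one of them is a $\Phi_i$.

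If it has a single $\Phi_{kl}$, then $U=0$ forces one of the factors $s\,\Phi_{12}$, $t\,\bP_{12}$, $\bS_8\Phi_{23}$, $S_8\bP_{23}$, $S_8\Phi_{31}$ or $tS_7\bS_8\bP_{31}$. In the last four cases the degree is five. If it has three, the other two fields are $ss$, $tt$ or $st$. Then $U=0$ forces a factor $s\,\Phi_{12}$ or $t\,\bP_{12}$. The claim follows in every case.

\paragraph{The entries $a_i\bar a_j$.}
The monomial is balanced, with $U=(e_i-e_j)/2$ and $(V_1,V_2,V_3)=e-(e_i+e_j)/2$. Kind (ii) requires $i=j$. Then (\ref{par}) makes the degree odd, so the monomial is negligible. For kind (i), $V=2$ requires a $T_{kl}$ times an $s^+$ or a $t^+$. Matching the charges leaves
\begin{itemize}
\item $T_{ij}s_m^+$ for $a_i\bar a_j$, with $i,j,m$ distinct;
\item $T_{12}t_3^+$ for $a_2\bar a_1$;
\item $T_{kk}s_m^+$ for $a_j\bar a_j$, with $j,k,m$ distinct.
\end{itemize}
Condition (\ref{par}) removes $(i,j)=(1,3)$ and $(3,2)$ from the first class. It removes $k=1,2$ from the last. What remains is (\ref{M7}).

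\paragraph{The entry $c_0\bar c_0$.}
The monomial is gauge invariant, and Rule II requires $\tau_2\ge4$. Kind (ii) is then negligible. For kind (i) we need $i=j$, and $j=2$ violates $\tau_2\ge4$. Any monomial with a factor $\Phi_i$ is negligible. Among the rest, (\ref{par}) allows only
\[
N_3q_3S_9,\qquad K_3\bK_3S_9\bS_7\bP_{23},\qquad G_3\bG_3S_9\bS_7\bP_{23},\qquad T_{33}s_3^- .
\]
The first three are negligible. The last has $k_5=1$ and no field of type 2, so it violates Rule III.

\paragraph{The entries $c_0\bar c_j$.}
The monomial has $(\ell,Q_6,Q_A)=(-1,0,-\hf)$ and $V=\frac32$. It is therefore $p_iS_9$ or $q_iS_9$, times at most two fields $\Phi,s,t$. Its charges must be $U=-e_j/2$ and $(V_1,V_2,V_3)=(1,0,1)-e_j/2$, which forces $i=j$. Discarding the negligible monomials that contain $\Phi_i$ or $t\,\bP_{12}$ leaves
\[
p_1S_9s_3^+,\qquad p_3S_9s_1^+,\qquad q_jS_9s_1^+t_3^+,\qquad q_jS_9s_3^+t_1^+ .
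\]
The terms with $p_1$ or $q_1$ violate (\ref{par}). The term with $p_3$ violates Rule III, since $k_5(\bK_4S_9)=1$. The terms with $q_2$ violate Rule III by Appendix B. The terms with $q_3$ are negligible.

\paragraph{The baryonic entries.}
A mass for $\bar a_j\bar c_i$, with $i=0,\dots,3$, needs an $SU(3)_H$ antibaryon. This has $V\le-1$, while the mass operator has $V\le-\hf$. The other two fields must then have $V\ge\frac32$. They must be among $s^+,t^+,N$, all of which have $Q_6=0$. But the mass operator and the antibaryon both have $Q_6>0$, so there is no such term.

A mass for $c_0a_j$ needs a baryon. If the baryon contains $K_4$, the other two fields would need $Q_{Z'}=-\frac32$, which is impossible. If it is $K_1K_2K_3$, then $Q_6$ and $Q_A$ force the other two fields to be $S_9S_9$. The product has $U=(-1,1,1)/2$ rather than the required $e_j/2$, so again there is no such term.

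This establishes the three statements used in Section 4.4.

\end{document}
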